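\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\hd}{\dim_{\mathrm H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[Ergodicity of measures of maximal dimension]{A short proof that measures of maximal dimension are ergodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi\colon (X,T)\to (Y,S)$ be a factor map between mixing subshifts of finite type, and let $\varphi$ and $\psi$ be positive H\"older functions on $X$ and $Y$. A theorem of Luzia states that
\[
 \frac{h_{\mu\circ\pi^{-1}}(S)}{\int\psi\circ\pi\,d\mu}
 +\frac{h_\mu(T)-h_{\mu\circ\pi^{-1}}(S)}{\int\varphi\,d\mu}
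\]
has an ergodic maximizer among the $T$-invariant probability measures. We give a short proof based on elementary inequalities for Shannon entropy. It uses no Gibbs measures, transfer operators or variational principles, and it shows that every maximizer is ergodic. The idea is that switching between two mutually singular measures at one of $k$ possible times has a bounded cost and gains entropy of order $\log k$.
\end{abstract}

\maketitle

\section{Introduction}

Does a repeller of an expanding map carry an ergodic measure with the same Hausdorff dimension as the repeller? For a conformal map, the dimension of an ergodic measure is its entropy divided by its Lyapunov exponent. This is a ratio of affine functions of the measure, so the ergodic components of a maximizer are again maximizers. For a skew product with two rates of expansion, the dimension is a sum of two such ratios. The sum can be larger at a convex combination of two measures than at either of them, and ergodic decomposition no longer answers the question.

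Measures of full dimension were found by Bedford \cite{Be} and McMullen \cite{Mc} for general Sierpinski carpets, by Gatzouras and Lalley \cite{GL} for a wider class of self-affine carpets, and by Kenyon and Peres \cite{KP} for compact invariant sets of diagonal toral endomorphisms. For classes of nonlinear maps, Gatzouras and Peres \cite{GP1} and Luzia \cite{L1} showed that the dimension of the set is the supremum of the dimensions of its ergodic measures. The symbolic question of whether the supremum is attained is Problem~2 of \cite{GP2}. Luzia \cite{L2} answered it for mixing subshifts of finite type and H\"older potentials, and our purpose is to give a simpler proof of his theorem.

We write $\M(T)$ for the compact convex set of $T$-invariant Borel probability measures, and $h_\mu(T)$ for metric entropy. Subshifts may be one-sided or two-sided. Given a factor map $\pi\colon(X,T)\to(Y,S)$, that is, a continuous surjection with $\pi\circ T=S\circ\pi$, put
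\[
 h^1(\mu)=h_{\mu\circ\pi^{-1}}(S),\qquad h^2(\mu)=h_\mu(T)-h_{\mu\circ\pi^{-1}}(S).
\]

\begin{theoremA}
Let $\pi\colon(X,T)\to(Y,S)$ be a factor map between mixing subshifts of finite type, and let $\varphi\colon X\to\mathbb R$ and $\psi\colon Y\to\mathbb R$ be positive and H\"older continuous. Then
\[
 D(\mu)=\frac{h^1(\mu)}{\int\psi\circ\pi\,d\mu}+\frac{h^2(\mu)}{\int\varphi\,d\mu}
\]
attains its maximum on $\M(T)$, and every maximizer is ergodic.
\end{theoremA}

\begin{rem}
Theorem A of \cite{L2} asserts that some maximizer is ergodic. Its proof uses the Gibbs theory of fibred systems \cite{DG,DGH}, the derivatives of pressure, a constrained variational principle, and a continuity argument in an auxiliary parameter. The first of these tools requires expansion and exactness along fibres (see \cite[Remark 3]{L2}), and it supplies a unique relative equilibrium state over each measure on $Y$. A general factor map need not have this uniqueness. For example, for $\pi(x)_i=x_i+x_{i+1}\bmod 2$ on the full $2$-shift and a constant potential, the point masses at $0^\infty$ and $1^\infty$ are both relative equilibrium states over the point mass at $0^\infty$. Our proof needs no condition on the fibres.
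\end{rem}

The geometric application is as follows. Fix integers $l>m>1$ and a nonempty set $I\subset\{0,\dots,l-1\}\times\{0,\dots,m-1\}$. The \emph{general Sierpinski carpet} $\Lambda_0\subset\mathbb T^2$ consists of the points $\sum_{n\ge1}(i_nl^{-n},j_nm^{-n})$ with all $(i_n,j_n)\in I$. It is invariant under $f_0(x,y)=(lx,my)$. Every map $f$ sufficiently $C^1$-close to $f_0$ is conjugate to $f_0$ by a homeomorphism near the identity, and the image $\Lambda$ of $\Lambda_0$ is called its \emph{continuation}.

\begin{theoremB}[Luzia \cite{L2}]
If $f(x,y)=(a(x,y),b(y))$ is a $C^2$ map sufficiently $C^2$-close to $f_0$, then there is an ergodic $f$-invariant measure $\mu$ on $\Lambda$ with $\hd\mu=\hd\Lambda$.
\end{theoremB}

Differentiating $D$ at a maximizer reduces Theorem A to the following affine statement, which we prove directly.

\begin{theoremC}
Let $\pi$ be as in Theorem A, let $\alpha,\beta>0$, and let $g\colon X\to\mathbb R$ be H\"older continuous. Then
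\[
 L(\mu)=\alpha h^1(\mu)+\beta h^2(\mu)+\int g\,d\mu
\]
has exactly one maximizer in $\M(T)$, and this maximizer is ergodic.
\end{theoremC}

The case $\alpha=\beta$ is the classical uniqueness of equilibrium states \cite{Bo}. The case $\alpha\ge\beta$ is contained in a theorem of Feng \cite[Theorem 1.1]{Fe}, which is the closest earlier result. Feng proves it, under weak specification, by constructing equilibrium states and conditional equilibrium states for subadditive potentials. We also need $\alpha<\beta$, since Theorem A assumes no inequality between $\varphi$ and $\psi\circ\pi$. Feng's method may well extend to that range; our contribution is the proof rather than the statement.

Two of our ideas have clear precedents. Passing from a nonlinear variational problem to a linear one is the theme of Buzzi, Kloeckner and Leplaideur \cite{BKL}. Joining orbit segments of two equilibrium states at a variable position, so as to produce too many orbits, is Pavlov's method for ordinary equilibrium states \cite{P1,P2}. A uniformly random index also enters the entropy comparison of Lin and Tian \cite{LT} for surface diffeomorphisms. We apply Pavlov's idea to random words rather than to partition functions. The chain rule then splits the entropy gained into a nonnegative base part and a nonnegative fibre part. We never need to know which part is large, so base and fibres need no separate analysis.

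The standard facts we use about subshifts, metric entropy and Shannon entropy can be found in \cite{LM}, \cite{W} and \cite{CT}.

\section{Proof of Theorem C}

A factor map between subshifts is a sliding block code, and in particular is H\"older continuous. After passing to a higher block presentation, we may assume that $X$ is defined by a primitive transition matrix on an alphabet $\A$, and that $\pi$ acts letter by letter. A \emph{word} will mean a nonempty admissible word of $X$. By primitivity there is $\tau\ge1$ such that any two words $u,v$ can be joined into a word
\[
 u*v=u\,c\,v,\qquad |c|=\tau .
\]
We fix a choice of $c$ depending only on the last letter of $u$ and the first letter of $v$, so that $*$ is associative.

Let $g_n=\sum_{i<n}g\circ T^i$. For a word $w$ of length $n$, let $g[w]$ be the maximum of $g_n$ on the cylinder $[w]=\{x:x_0\dots x_{n-1}=w\}$. Since $g$ is H\"older, there is a constant $K$, independent of $n$ and $w$, such that
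\begin{equation}\label{dist}
 g[w]-K\le g_n\le g[w]\quad\text{on }[w].
\end{equation}

A \emph{random word} is a random variable whose values are words of one fixed length. For a probability measure $\rho$ on $X$, let $W_n^\rho$ be the random word $x_0\dots x_{n-1}$, where $x$ has law $\rho$. We write $H$ for Shannon entropy. For $\mu\in\M(T)$, both $H(\pi W_n^\mu)$ and $H(W_n^\mu\mid\pi W_n^\mu)$ are subadditive in $n$; for the latter, use
$H(U,V\mid \pi U,\pi V)\le H(U\mid\pi U)+H(V\mid\pi V)$. Therefore
\begin{equation}\label{inf}
 h^1(\mu)=\inf_n\frac1nH(\pi W_n^\mu),\qquad
 h^2(\mu)=\inf_n\frac1nH(W_n^\mu\mid\pi W_n^\mu),
\end{equation}
and both infima are limits. Each term in \eqref{inf} is continuous in $\mu$, so $h^1$ and $h^2$ are nonnegative and upper semicontinuous. They are affine because metric entropy is affine. Thus $L$ attains its maximum, and by subtracting a constant from $g$ we may assume that
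\[
 \max_{\M(T)}L=0.
\]

The analogue of $L$ for a random word $W$ is
\begin{align*}
 F(W)&=\alpha H(\pi W)+\beta H(W\mid\pi W)+\mathbb E\,g[W]\\
     &=\beta H(W)+(\alpha-\beta)H(\pi W)+\mathbb E\,g[W].
\end{align*}
By \eqref{dist} and \eqref{inf}, every $\mu\in\M(T)$ satisfies
\begin{equation}\label{FL}
 F(W_n^\mu)\ge nL(\mu)\ \text{ for all }n,
 \qquad \lim_{n\to\infty}\frac1nF(W_n^\mu)=L(\mu).
\end{equation}

\begin{lemma}\label{glue}
There is a constant $C\ge0$ such that, for random words of any lengths,
\begin{enumerate}
\item[(i)] $F(U*V)\ge F(U)+F(V)-C$ whenever $U$ and $V$ are independent;
\item[(ii)] $F(W)\le C$ for every $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The word $U*V$ and the pair $(U,V)$ determine each other, so $H(U*V)=H(U)+H(V)$. The image $\pi(U*V)$ consists of $\pi U$, $\pi V$ and $\tau$ further letters, so
\[
 0\le H(\pi(U*V))-H(\pi U)-H(\pi V)\le\tau\log|\A|.
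\]
Finally, \eqref{dist} gives $g[u*v]\ge g[u]+g[v]-2K-\tau\|g\|_\infty$. Hence (i) holds with $C=\beta\tau\log|\A|+2K+\tau\|g\|_\infty$.

(ii) Let $W$ have length $n$, and put $d=n+\tau$. Take independent copies $U_i$ of $W$, and let $\rho$ be the law of the point $U_0*U_1*U_2*\cdots$ of $X$, with $U_i$ starting at coordinate $id$. (If $X$ is two-sided, let $i$ range over $\mathbb Z$.) Then $\rho$ is $T^d$-invariant, so
\[
 \mu=\frac1d\sum_{i=0}^{d-1}\rho_i\in\M(T),\qquad\text{where }\rho_i=\rho\circ T^{-i}.
\]

The difference $F(W_N^\mu)-F(W_N^\rho)$ is bounded as $N\to\infty$. Indeed, $W_N^\rho$ and $W_N^{\rho_i}$ have the laws of the first and the last $N$ letters of $W_{N+i}^\rho$, so their entropies differ by at most $d\log|\A|$. The entropy of an average of $d$ laws differs from the average of their entropies by at most $\log d$. The same two bounds hold after applying $\pi$. The terms involving $g$ differ by at most $K+2d\|g\|_\infty$, by \eqref{dist}.

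For $N=rd-\tau$, the word $W_N^\rho$ has the law of $U_0*\dots*U_{r-1}$, so (i) gives $F(W_N^\rho)\ge r(F(W)-C)$. Dividing by $r$, letting $r\to\infty$ and using \eqref{FL}, we obtain $F(W)-C\le d\,L(\mu)\le0$.
\end{proof}

\begin{lemma}\label{gain}
Let $Z_1,\dots,Z_k$ be random words of the same length. Let $J$ be uniform on $\{1,\dots,k\}$ and independent of them, and put $Z=Z_J$. Then
\[
 F(Z)\ge\frac1k\sum_{j=1}^kF(Z_j)+\min(\alpha,\beta)\bigl(\log k-H(J\mid Z)\bigr).
\]
\end{lemma}

\begin{proof}
The terms involving $g$ cancel in $F(Z)-\frac1k\sum_jF(Z_j)$, leaving
\[
 \alpha\bigl[H(\pi Z)-H(\pi Z\mid J)\bigr]
 +\beta\bigl[H(Z\mid\pi Z)-H(Z\mid\pi Z,J)\bigr].
\]
Both brackets are nonnegative, since conditioning does not increase entropy. By the chain rule, their sum is $H(Z)-H(Z\mid J)=H(J)-H(J\mid Z)$, and $H(J)=\log k$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose that a maximizer of $L$ is not ergodic. Conditioning it on an invariant set of measure in $(0,1)$ and on the complement, we write it as a proper convex combination of mutually singular measures $\mu_0,\mu_1\in\M(T)$. Since $L$ is affine and nonpositive, $L(\mu_0)=L(\mu_1)=0$.

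Fix $k\ge2$. Take a set of full $\mu_1$-measure and zero $\mu_0$-measure, and approximate it with respect to $\mu_0+\mu_1$ by a finite union of cylinders (shifted to start at coordinate $0$ if $X$ is two-sided). This gives an integer $n$ and a set $E$ of words of length $n$ with
\begin{equation}\label{test}
 \mathbb P(W_n^{\mu_1}\notin E)\le\frac1{2(k+1)},\qquad
 \mathbb P(W_n^{\mu_0}\in E)\le\frac1{2(k+1)}.
\end{equation}
Put $d=n+\tau$. For $j=1,\dots,k$, let $Z_j=U_j*V_j$, where $U_j$ and $V_j$ are independent and have the laws of $W^{\mu_1}_{jd-\tau}$ and $W^{\mu_0}_{(k+1-j)d}$ respectively. Each $Z_j$ has length $(k+1)d$. By \eqref{FL} and Lemma \ref{glue}(i),
\begin{equation}\label{lower}
 F(Z_j)\ge-C.
\end{equation}

The index $j$ can usually be read off from $Z_j$. Cut a word $z$ of length $(k+1)d$ into $k+1$ blocks of length $d$, and let $N(z)$ be the number of blocks whose prefix of length $n$ belongs to $E$. For $z=Z_j$, the first $j$ prefixes lie inside $U_j$ and the others lie inside $V_j$. By invariance, each of the former has the law of $W_n^{\mu_1}$ and each of the latter has the law of $W_n^{\mu_0}$. So \eqref{test} and a union bound give $\mathbb P(N(Z_j)\ne j)\le\frac12$.

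Let $J$ and $Z=Z_J$ be as in Lemma \ref{gain}. Given $Z$, we can specify $J$ by saying whether $J=N(Z)$ and, if not, naming $J$. This yields Fano's inequality
\[
 H(J\mid Z)\le\log2+\mathbb P(N(Z)\ne J)\log k\le\log2+\tfrac12\log k.
\]
Lemma \ref{glue}(ii), Lemma \ref{gain} and \eqref{lower} now give
\[
 C\ge F(Z)\ge-C+\min(\alpha,\beta)\bigl(\tfrac12\log k-\log2\bigr).
\]
Since $C$ does not depend on $k$, this is false for large $k$.

Hence every maximizer is ergodic. The midpoint of two distinct maximizers would be a nonergodic maximizer, so there is only one.
\end{proof}

\section{Main result}

\begin{proof}[Proof of Theorem A]
Write $p(\eta)=\int\psi\circ\pi\,d\eta$ and $q(\eta)=\int\varphi\,d\eta$. These functions are positive, continuous and affine on $\M(T)$. By \eqref{inf}, $D=h^1/p+h^2/q$ is upper semicontinuous, so it attains its maximum.

Let $\mu$ be any maximizer, and put $s=h^1(\mu)/p(\mu)$ and $t=h^2(\mu)/q(\mu)$. The functions $h^1-sp$ and $h^2-tq$ are affine and vanish at $\mu$. So for $\eta\in\M(T)$, $0<\varepsilon<1$ and $\mu_\varepsilon=(1-\varepsilon)\mu+\varepsilon\eta$,
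\[
 0\ge\frac{D(\mu_\varepsilon)-D(\mu)}{\varepsilon}
 =\frac{h^1(\eta)-sp(\eta)}{p(\mu_\varepsilon)}
 +\frac{h^2(\eta)-tq(\eta)}{q(\mu_\varepsilon)}.
\]
Letting $\varepsilon\to0$, we get
\begin{equation}\label{lin}
 \frac{h^1(\eta)-sp(\eta)}{p(\mu)}+\frac{h^2(\eta)-tq(\eta)}{q(\mu)}\le0,
\end{equation}
with equality at $\eta=\mu$. The left side is the functional $L(\eta)$ of Theorem C for
\[
 \alpha=\frac1{p(\mu)},\qquad\beta=\frac1{q(\mu)},\qquad
 g=-\alpha s\,\psi\circ\pi-\beta t\,\varphi,
\]
and $g$ is H\"older continuous. Thus $\mu$ maximizes $L$, and is ergodic by Theorem C.
\end{proof}

\begin{rem}\label{rel}
By uniqueness in Theorem C, equality holds in \eqref{lin} only at $\eta=\mu$. If $\eta\circ\pi^{-1}=\mu\circ\pi^{-1}$, the first term of \eqref{lin} vanishes. So among such measures $\eta$, the quantity $h^2(\eta)-t\int\varphi\,d\eta$ is maximized at $\mu$ and nowhere else. In other words, $\mu$ is the unique relative equilibrium state of $-t\varphi$ over its own projection.
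\end{rem}

\begin{rem}
The proof uses only that $Y$ is a subshift, and it uses H\"older continuity only through the distortion bound \eqref{dist}. The function $D$ can have more than one maximizer, as Barral and Feng showed \cite{BF}. This is consistent with Theorem C, because $\alpha$, $\beta$ and $g$ depend on the maximizer.
\end{rem}

\section{Measure of full dimension}

We deduce Theorem B as in \cite{L2}, from two geometric results that play no part in Theorems A and C. Let $f$ and $\Lambda$ be as in Theorem B. The first result is Luzia's variational principle \cite{L1}:
\begin{equation}\label{vp}
 \hd\Lambda=\sup\{\hd\mu:\mu\text{ is an ergodic $f$-invariant measure on }\Lambda\}.
\end{equation}
The second is the Ledrappier--Young formula \cite{LY}, in the form recorded in \cite[Remark 5]{L2}. If $\mu$ is an ergodic measure on $\Lambda$ and $\nu$ is its projection to the second coordinate, then
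\begin{equation}\label{ly}
 \hd\mu=\frac{h_\nu(b)}{\int\log b'\,d\nu}
 +\frac{h_\mu(f)-h_\nu(b)}{\int\log\partial_xa\,d\mu}.
\end{equation}

\begin{proof}[Proof of Theorem B]
Let $X$ be the one-sided full shift on $I$, let $Y$ be the one-sided full shift on the second coordinates occurring in $I$, and let $\pi$ take the second coordinate of each letter. Digit expansions, followed by the conjugacies from $f_0$ to $f$ and from $y\mapsto my$ to $b$, give codings $\chi_X$ of $\Lambda$ and $\chi_Y$ of its projection. They are H\"older and boundedly finite-to-one, and $\chi_Y\circ\pi$ is the second coordinate of $\chi_X$. In particular they preserve entropy, and every ergodic measure on $\Lambda$ has an ergodic lift to $X$.

The functions $\varphi=(\log\partial_xa)\circ\chi_X$ and $\psi=(\log b')\circ\chi_Y$ are positive and H\"older. By \eqref{ly}, $\hd(\eta\circ\chi_X^{-1})=D(\eta)$ for every ergodic $\eta\in\M(T)$. By \eqref{vp}, $\hd\Lambda$ is the supremum of these numbers. Theorem A provides an ergodic $\eta$ attaining this supremum, and we take $\mu=\eta\circ\chi_X^{-1}$.
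\end{proof}

\begin{rem}
By Remark \ref{rel}, the measure $\eta$ above is the relative equilibrium state of a multiple of $\varphi$ over its projection. This is the description of the measure of full dimension obtained in \cite{L2}.
\end{rem}

\begin{thebibliography}{DGH}

\bibitem[BF]{BF} J. Barral and D.-J. Feng, \emph{Non-uniqueness of ergodic measures with full Hausdorff dimensions on a Gatzouras--Lalley carpet}, Nonlinearity \textbf{24} (2011), 2563--2567.

\bibitem[Be]{Be} T. Bedford, \emph{Crinkly curves, Markov partitions and dimension}, Ph.D. thesis, University of Warwick, 1984.

\bibitem[Bo]{Bo} R. Bowen, \emph{Some systems with unique equilibrium states}, Math. Systems Theory \textbf{8} (1974/75), 193--202.

\bibitem[BKL]{BKL} J. Buzzi, B. Kloeckner and R. Leplaideur, \emph{Nonlinear thermodynamical formalism}, arXiv:2002.00576.

\bibitem[CT]{CT} T. Cover and J. Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

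\bibitem[DG]{DG} M. Denker and M. Gordin, \emph{Gibbs measures for fibred systems}, Adv. Math. \textbf{148} (1999), 161--192.

\bibitem[DGH]{DGH} M. Denker, M. Gordin and S.-M. Heinemann, \emph{On the relative variational principle for fibre expanding maps}, Ergodic Theory Dynam. Systems \textbf{22} (2002), 757--782.

\bibitem[Fe]{Fe} D.-J. Feng, \emph{Equilibrium states for factor maps between subshifts}, Adv. Math. \textbf{226} (2011), 2470--2502; arXiv:0909.4250.

\bibitem[GL]{GL} D. Gatzouras and S. Lalley, \emph{Hausdorff and box dimensions of certain self-affine fractals}, Indiana Univ. Math. J. \textbf{41} (1992), 533--568.

\bibitem[GP1]{GP1} D. Gatzouras and Y. Peres, \emph{Invariant measures of full dimension for some expanding maps}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 147--167.

\bibitem[GP2]{GP2} D. Gatzouras and Y. Peres, \emph{The variational principle for Hausdorff dimension: a survey}, in Ergodic Theory of $\mathbb Z^d$ Actions, London Math. Soc. Lecture Note Ser. 228, Cambridge Univ. Press, 1996, 113--125.

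\bibitem[KP]{KP} R. Kenyon and Y. Peres, \emph{Measures of full dimension on affine-invariant sets}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 307--323.

\bibitem[LY]{LY} F. Ledrappier and L.-S. Young, \emph{The metric entropy of diffeomorphisms, Part II}, Ann. of Math. \textbf{122} (1985), 540--574.

\bibitem[LT]{LT} W. Lin and X. Tian, \emph{A transitive $C^{1+\alpha}$ surface diffeomorphism with positive entropy has at most one measure of maximal entropy}, arXiv:2611.29387.

\bibitem[LM]{LM} D. Lind and B. Marcus, \emph{An Introduction to Symbolic Dynamics and Coding}, Cambridge Univ. Press, 1995.

\bibitem[L1]{L1} N. Luzia, \emph{A variational principle for the dimension for a class of non-conformal repellers}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 821--845.

\bibitem[L2]{L2} N. Luzia, \emph{Measure of full dimension for some nonconformal repellers}, arXiv:0705.3604.

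\bibitem[Mc]{Mc} C. McMullen, \emph{The Hausdorff dimension of general Sierpi\'nski carpets}, Nagoya Math. J. \textbf{96} (1984), 1--9.

\bibitem[P1]{P1} R. Pavlov, \emph{On intrinsic ergodicity and weakenings of the specification property}, arXiv:1411.2077.

\bibitem[P2]{P2} R. Pavlov, \emph{On non-uniform specification and uniqueness of the equilibrium state in expansive systems}, arXiv:1702.02870.

\bibitem[W]{W} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

\end{thebibliography}

\end{document}
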